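\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{quest}[theo]{Question}

\def\DB{\mathrm{D^b}}
\def\DP{\mathrm{D^{perf}}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\ot{\otimes}
\def\w{\omega}
\def\HT{\mathrm{HT}}
\def\HH{\mathrm{HH}}
\def\Nat{\mathrm{Nat}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Hh{\mathcal{H}om}
\def\Ee{\mathcal{E}nd}
\def\Spec{\operatorname{Spec}}
\def\GL{\mathrm{GL}}
\def\Gr{\mathrm{Gr}}

\title{\sc Polyvector fields and strongly crepant categorical resolutions
of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

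\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a variety with Gorenstein rational singularities. A cohomology
class of polyvector fields on the smooth locus of $X$ is called
\textit{extendable} if its contraction with a volume form extends to a
resolution. We prove that if $X$ has a strongly crepant categorical resolution,
then products of extendable classes are extendable. This obstruction concerns
all resolutions of $X$ at once. It rules out ordinary double points of
dimension at least four, and it shows that the cone over a smooth Fano complete
intersection has a strongly crepant categorical resolution only when it has a
crepant resolution. We also give a complete answer to a question of Abuaf: a
singular Gorenstein determinantal variety has a strongly crepant categorical
resolution if and only if it is not a Pfaffian variety of even size.
\end{abstract}

\tableofcontents

\section{Introduction}

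Let $X$ be a complex quasi-projective variety with Gorenstein rational
singularities. Most such varieties have no crepant resolution. Following ideas
of Bondal and Orlov \cite{BO}, Kuznetsov \cite{kuz} proposed to look for a
substitute among the semi-orthogonal components of the derived categories of
the resolutions of $X$. If $\pi : W \to X$ is a resolution and
$F,G \in \DB(W)$, we write
$\Hh_X(F,G) = \mathbf{R}\pi_*\mathbf{R}\Hh(F,G)$. We use Kuznetsov's notion in
the form adopted in \cite{abuaf} and \cite{HS}:

\begin{defi}\label{def}
A \emph{strongly crepant categorical resolution} of $X$ consists of a
resolution $\pi : W \to X$ and an admissible subcategory $\T \subset \DB(W)$
such that:
\begin{itemize}
\item $\T$ contains $\OO_W$ and is stable under tensor product with
$\pi^*\DP(X)$,
\item the identity is a relative Serre functor of $\T$, that is, there are
isomorphisms
\[
\mathbf{R}\Hh(\Hh_X(F,G),\OO_X) \simeq \Hh_X(G,F),
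\]
natural in $F,G \in \T$ and compatible with shifts.
\end{itemize}
\end{defi}

There is also a weak version of crepancy, in which duality is required only
when $F$ comes from $X$. Kuznetsov constructed weakly crepant resolutions of
the projective varieties of skew-symmetric $n \times n$ matrices of rank at
most $4$, and they are strongly crepant for odd $n$. Abuaf \cite{abuaf} proved
that all varieties with a wonderful resolution, and so all Gorenstein
determinantal varieties, have weakly crepant resolutions. He then raised the
following problem (\cite{abuaf}, section 4.1):

\begin{quest}\label{question}
Which determinantal varieties have a strongly crepant categorical resolution?
\end{quest}

On the positive side, \v{S}penko and Van den Bergh constructed non-commutative
crepant resolutions for the Gorenstein symmetric determinantal varieties and
for the Pfaffian varieties of odd size \cite{SV}. They embedded such
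resolutions in the derived category of the Kirwan resolution, which is a
Deligne--Mumford stack \cite{SVkirwan} (see \cite{SVspringer} for a comparison
with Springer resolutions). The lack of a crepant resolution in the even case
is a well-known difficulty in homological projective duality for Pfaffians
(see the discussion in \cite{han}).

On the negative side, some specific categories are known not to be strongly
crepant, for instance the standard resolution of a node of dimension at least
$4$ (\cite{nodal}, Proposition 3.10). A non-existence theorem must however deal
with every admissible subcategory of every resolution. One cannot reduce to a
preferred candidate, since Hu and Schimpf have shown that strongly crepant
resolutions need be neither unique nor minimal \cite{HS}.

\bigskip

Our main result is a necessary condition which does not mention $\T$ at all.
Assume that $X$ is affine, with smooth locus $U$, and consider the ring
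\[
\HT(U) = \bigoplus_{p,q} H^q(U,\Lambda^pT_U).
\]
Let $\pi_0 : W_0 \to X$ be a resolution which is an isomorphism over $U$. A
class in $\HT(U)$ is \emph{extendable} if it comes from
$\bigoplus H^q(W_0,\Lambda^pT_{W_0}\ot\w_{W_0/X})$. When $X$ has a volume
form, this says that the corresponding class of differential forms extends to
$W_0$. An extendable class may have poles along the discrepancy divisor, so a
product of two of them has no reason to be extendable.

\begin{theo}[Main Theorem]\label{intromain}
Assume that $X$ has a strongly crepant categorical resolution. Then, on every
affine variety \'etale over $X$, the extendable classes form a subring.
\end{theo}

The idea is simple. On a Calabi--Yau category, Hochschild homology is
Hochschild cohomology, hence a ring. On the other hand, the Hochschild
homologies of $\T$ and of $W$ have the same image in the Hochschild cohomology
of $X$. This image must therefore be a ring, and it can be computed on any
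resolution. For cones, the condition is quite explicit:

\begin{cor}\label{introcone}
Let $Z$ be a smooth projective variety with an ample line bundle $\OO(1)$ such
that $\w_Z = \OO(-a)$, $a \geq 1$. If the cone over $Z$ is singular and has a
strongly crepant categorical resolution, then
\[
\bigoplus_{j>-a}\ \bigoplus_{p,q} H^q(Z,\Lambda^pT_Z(j))
\]
is closed under multiplication.
\end{cor}

We deduce two classification results.

\begin{theo}\label{introci}
Let $Z \subset \PP^M$ be a smooth Fano complete intersection which is not a
linear space. The cone over $Z$ has a strongly crepant categorical resolution
if and only if it has a crepant resolution, that is, if and only if
$\w_Z = \OO(-1)$ or $Z$ is a quadric surface. Moreover, no variety of dimension
at least $4$ with an ordinary double point has a strongly crepant categorical
resolution.
\end{theo}

\begin{theo}\label{introdet}
Let $X$ be the affine or projective variety of square, symmetric or
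skew-symmetric $n \times n$ matrices of rank at most $r$. Assume that $X$ is
singular and Gorenstein. Then $X$ has a strongly crepant categorical
resolution, unless the matrices are skew-symmetric and $n$ is even, in which
case it has none.
\end{theo}

This settles Question \ref{question}. For the existence part, we show that the
modules of \v{S}penko and Van den Bergh become vector bundles without higher
self-extensions on the wonderful resolution, so that no stack is needed.

\bigskip

The paper is organized as follows. In section 2, we study extendable classes on
cones and compute three families of examples. Section 3 contains the proof of
the main theorem and of Theorem \ref{introci}. In section 4, we prove Theorem
\ref{introdet}. Section 5 discusses what is left open.

\section{Extendable polyvector fields}

We work over $\C$. Varieties are irreducible, and $X$ always denotes a
quasi-projective variety with Gorenstein rational singularities. Functors
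between derived categories are derived. For a resolution $\pi : W \to X$, we
put $\w_\pi = \w_W \ot \pi^*\w_X^{-1}$. As the singularities are rational,
$\w_\pi$ has a canonical section $s$, and it induces an isomorphism
$\OO_X = \pi_*\OO_W \to \pi_*\w_\pi$. Grothendieck duality reads:
\begin{equation}\label{duality}
\mathbf{R}\Hh(\Hh_X(F,G),\OO_X) \simeq \Hh_X(G,F\ot\w_\pi).
\end{equation}

\subsection{Multiplicative singularities}

Let $X$ be affine with smooth locus $U$, and let $\pi_0 : W_0 \to X$ be a
resolution which is an isomorphism over $U$. The section $s$ trivializes
$\w_{\pi_0}$ on $U$. We denote the space of extendable classes by
\[
L(X,W_0) = \mathrm{Im}\Big(\bigoplus_{p,q}
H^q(W_0,\Lambda^pT_{W_0}\ot\w_{\pi_0}) \longrightarrow \HT(U)\Big).
\]
It is an $\OO(X)$-submodule of the $\OO(X)$-algebra $\HT(U)$. By flat base
change, if $X' \to X$ is \'etale and $X'$ is affine, then the algebra and the
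submodule attached to $(X',W_0\times_XX')$ are obtained by tensoring with
$\OO(X')$.

\begin{defi}
A variety $X$ is \textbf{multiplicative} if $L(X',W_0)$ is closed under
products for every affine variety $X'$ \'etale over $X$ and every resolution
$W_0 \to X'$ which is an isomorphism over the smooth locus.
\end{defi}

\subsection{Extendable classes on cones}

Let $Z$ be a smooth projective variety of dimension $N \geq 1$, with an ample
line bundle $\OO(1)$ such that $\w_Z = \OO(-a)$, $a \geq 1$. The cone
$C = \Spec\bigoplus_k H^0(Z,\OO(k))$ has Gorenstein rational singularities. We
assume that its vertex $0$ is a singular point. Put
\[
\HT_j(Z) = \bigoplus_{p,q}H^q(Z,\Lambda^pT_Z(j)), \qquad
\HT_{>-a}(Z) = \bigoplus_{j>-a}\HT_j(Z).
\]
The sum of all the $\HT_j(Z)$ is a ring, and we call $j$ the \emph{weight}. We
say that $C$ is a \emph{transversal singularity} of $X$ if some point of $X$
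has a common \'etale neighborhood with a point $(b,0) \in \A^e \times C$, for
some $e \geq 0$.

\begin{prop}\label{cone}
If $C$ is a transversal singularity of a multiplicative variety, then
$\HT_{>-a}(Z)$ is closed under products.
\end{prop}

\begin{proof}
Let $W_0 = \A^e \times \mathrm{Tot}(\OO_Z(-1))$ be the standard resolution of
$\A^e \times C$, with exceptional divisor $E$ and projection $f : W_0 \to Z$.
We have $\w_{\pi_0} = \OO((a-1)E)$ and $U = W_0 \setminus E$. The differential
$T_U \to f^*T_Z$ gives a homomorphism of $\OO(\A^e\times C)$-algebras:
\[
\mu : \HT(U) \longrightarrow \OO(\A^e)\ot\bigoplus_{j\in\mathbb{Z}}\HT_j(Z).
\]
Write $L = L(\A^e\times C,W_0)$. The differential of $f$ is regular on $W_0$,
and $f_*\OO((a-1)E) = \OO(\A^e)\ot\bigoplus_{j>-a}\OO_Z(j)$. Hence:
\begin{equation}\label{weights}
\mu(L) \subset \OO(\A^e)\ot\HT_{>-a}(Z).
\end{equation}

We claim that $\mu(L)$ contains $\HT_{>-a}(Z)$. Let $k = j+a > 0$. A local
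section of $\Lambda^pT_Z(j) = \Omega_Z^{N-p}(k)$ defines a differential form
$t^k\beta$ on $\mathrm{Tot}(\OO_Z(-1))$, where $t$ is a local fiber coordinate
and $\beta$ is a local form on $Z$. Its exterior derivative is:
\[
k\,t^{k-1}dt\wedge\beta + t^kd\beta.
\]
The volume form of $C$ is locally $t^{a-1}dt \wedge \eta$, with $\eta$ a
generator of $\w_Z$. Dividing by it, we get a section of
$\Lambda^pT_{W_0}\ot\w_{\pi_0}$. The second term becomes a multiple of
$\partial_t$, which is killed by the differential of $f$. We have thus defined
a $\C$-linear morphism of sheaves
$\Lambda^pT_Z(j) \to f_*(\Lambda^pT_{W_0}\ot\w_{\pi_0})$ whose composition with
the differential of $f$ is $\pm k$ times the identity. The claim follows by
taking cohomology.

Now let $x,y \in \HT_{>-a}(Z)$ be homogeneous for the weight, and assume that
$xy$ is non-zero of weight at most $-a$. Lift them to
$\tilde x,\tilde y \in L$. By hypothesis and faithful flatness, the class of
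$\tilde x\tilde y$ in $\HT(U)/L$ vanishes after localization at $(b,0)$. So
$g\tilde x\tilde y \in L$ for some function $g$ with $g(b,0) \neq 0$. The
component of lowest weight of $\mu(g\tilde x\tilde y) = gxy$ is
$g(\cdot,0)\,xy \neq 0$. This contradicts \eqref{weights}.
\end{proof}

\subsection{Some non-vanishing lemmas}

\begin{lem}\label{quadric}
If $Z$ is a smooth quadric of dimension $N \geq 3$, then $\HT_{>-a}(Z)$ is not
closed under products.
\end{lem}

\begin{proof}
Here $a = N$. The quadratic form gives an isomorphism
$T_Z(-2) \simeq \Omega^1_Z$, hence an isomorphism of the exterior algebras. The
hyperplane class is thus an element $h \in H^1(T_Z(-2))$ of weight $-2 > -a$,
and $h^N$ is non-zero of weight $-2N$.
\end{proof}

The next proof is a variation on Griffiths' description of primitive cohomology
by polynomials \cite{griffiths}.

\begin{lem}\label{ci}
Let $Z \subset \PP^M$ be a smooth complete intersection of degrees
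$m_1,\ldots,m_c \geq 2$, with $c \geq 1$, $N \geq 3$ and $a \geq 2$. Then
$\HT_{>-a}(Z)$ is not closed under products.
\end{lem}

\begin{proof}
By Lemma \ref{quadric}, we may assume that $Z$ is not a quadric. Its primitive
cohomology in degree $N$ is then non-zero (see \cite{deligne}, \cite{EM}). By
Hodge symmetry, there are an integer $k \geq 2$ and a non-zero primitive class:
\[
v \in H^k(\Omega_Z^{N-k}) = H^k(\Lambda^kT_Z\ot\w_Z) \subset \HT_{-a}(Z).
\]
We show that $v$ is a sum of products of elements of $\HT_{>-a}(Z)$.

Let $\mathcal{N} = \bigoplus\OO(m_i)$ be the normal bundle, and let
$\kappa_i \in H^1(T_Z(-m_i))$ be the components of the extension class of the
normal sequence. The $k$-th exterior power of that sequence is a resolution:
\[
0 \to \Lambda^kT_Z \to \mathcal{C}^0 \to \cdots \to \mathcal{C}^k \to 0,
\qquad \mathcal{C}^i = \Lambda^{k-i}T_{\PP^M}|_Z\ot S^i\mathcal{N}.
\]
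Up to a non-zero scalar, its class $S^k\mathcal{N} \to \Lambda^kT_Z[k]$ is the
$k$-th symmetric power of $(\kappa_i) : \mathcal{N} \to T_Z[1]$. By Bott's
formula, $H^q(\PP^M,\Omega^p(-l)) = 0$ for $l > 0$ and $q < M$. The Koszul
resolution of $\OO_Z$ then gives:
\[
H^q(Z,\Omega^p_{\PP^M}(-l)|_Z) = H^q(\PP^M,\Omega^p(-l))
\qquad \text{for } q < N,\ l \geq 0.
\]
By Serre duality, this has two consequences. First,
$H^{k-i}(\mathcal{C}^i\ot\w_Z) = 0$ for $0 < i < k$. Second, $v$ maps to zero
in $H^k(\mathcal{C}^0\ot\w_Z)$, because it is orthogonal to the classes coming
from $\PP^M$. Therefore $v$ comes from $H^0(S^k\mathcal{N}\ot\w_Z)$. It is thus
a linear combination of classes $g\,\kappa_{i_1}\cdots\kappa_{i_k}$, where $g$
is a monomial of degree $\sum_l m_{i_l} - a \geq 0$.

For each of them, choose integers $j_l$ with
$0 \leq j_l \leq \min(m_{i_l},a-1)$ and $\sum_l j_l = a$. This is possible
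since $k \geq 2$ and $a \geq 2$. Write $g = g_1\cdots g_k$ with
$\deg g_l = m_{i_l}-j_l$. The factor $g_l\kappa_{i_l}$ has weight $-j_l > -a$,
as required.
\end{proof}

The last lemma is responsible for the parity condition in Theorem
\ref{introdet}.

\begin{lem}\label{grass}
Let $Z = \Gr(2,2m)$, $m \geq 2$, in its Pl\"ucker polarization, and put
$q = m-1$. There is a class $y \in H^q(Z,\Lambda^qT_Z(-m))$ with $y^4 \neq 0$.
As $a = 2m$, the space $\HT_{>-a}(Z)$ is not closed under products.
\end{lem}

\begin{proof}
Write $Z = \mathrm{SU}(2m)/H$. Let $S$ and $Q$ be the fibers of the
tautological subbundle and quotient bundle at the base point. They have
dimensions $2$ and $2q$. The tangent space is $\mathfrak{t} = S^\vee\ot Q$, and
the fiber of $\OO(1)$ is $\det S^\vee = \det Q$. The invariant metric
identifies the $(0,1)$-covectors with $\mathfrak{t}$. The invariant
$(0,l)$-forms with values in $\Lambda^pT_Z(j)$ are therefore the elements of:
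\[
\big(\Lambda^l\mathfrak{t}\ot\Lambda^p\mathfrak{t}\ot(\det Q)^j\big)^H.
\]
The element of $H$ which acts by $z^{-q}$ on $S$ and by $z$ on $Q$ acts on this
tensor product by $z^{m(l+p)+2qj}$. So, for fixed $p$ and $j$, non-zero
invariant forms exist for at most one value of $l$. Every invariant form is
thus $\bar\partial$-closed. If it is exact, it has an invariant primitive by
averaging, so it is zero.

It is now enough to find $y \in \Lambda(\mathfrak{t}\oplus\mathfrak{t})$, of
bidegree $(q,q)$, on which $H$ acts by $(\det Q)^m$ and whose fourth exterior
power is non-zero. Write $\mathfrak{t}\oplus\mathfrak{t} = P\ot Q$, where
$P = S^\vee\ot\C^2$ has dimension $4$. Fix a basis $e_1,\ldots,e_{2q}$ of $Q$
and put, for $v \in P$:
\[
D(v) = (v\ot e_1)\wedge\cdots\wedge(v\ot e_{2q}).
\]
The group $\mathrm{SU}(S)\times\mathrm{SU}(2)$ preserves a Euclidean real form
$P_{\mathbb{R}} \subset P$, on which it acts through $\mathrm{SO}(4)$. We
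average over the unit sphere of $P_{\mathbb{R}}$:
\[
y = \int_{S^3}D(v)\,dv.
\]
This element is invariant under $\mathrm{SU}(S)\times\mathrm{SU}(2)$.
Invariance under the diagonal torus of the second factor shows that $y$ has
bidegree $(q,q)$. Since $D$ is homogeneous of degree $2q$, the group
$\mathrm{U}(S)$ acts on $y$ by $(\det S^\vee)^q$, while $\mathrm{U}(Q)$ acts by
$\det Q$. So $H$ acts by $(\det Q)^m$. Finally, computing determinants in a
basis of $P_{\mathbb{R}}$, we have:
\[
D(v_1)D(v_2)D(v_3)D(v_4) = \det(v_1,v_2,v_3,v_4)^{2q}\,\nu
\]
for a fixed generator $\nu$ of $\Lambda^{8q}(P\ot Q)$. The function
$\det^{2q}$ is non-negative on $(S^3)^4$ and not identically zero. Hence $y^4$
is a positive multiple of $\nu$.
\end{proof}

\section{Strongly crepant resolutions and extendable polyvector fields}

\subsection{The obstruction}

With the terminology of section 2, Theorem \ref{intromain} is the following
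statement.

\begin{theo}\label{main}
A variety which has a strongly crepant categorical resolution is
multiplicative.
\end{theo}

We give all categories their standard dg enhancements. For two dg functors
$\Phi,\Psi$, we denote by $\Nat(\Phi,\Psi)$ the graded space of derived natural
transformations, that is, the Hochschild cohomology of the bimodule
$\mathbf{R}\Hom(\Phi(-),\Psi(-))$. For Fourier--Mukai functors, it is the
$\Ext$ space of the kernels (\cite{toen}, section 8). In particular:
\[
\HH(X) = \Nat(\mathrm{id}_{\DP(X)},\mathrm{id}_{\DP(X)})
= \Ext^*_{X\times X}(\OO_\Delta,\OO_\Delta).
\]
Let $X$ be affine. For a resolution $\pi : W \to X$, put:
\[
\mathsf{N}(W) = \Nat(\mathrm{id}_{\DB(W)},\,-\ot\w_\pi)
= \Ext^*_{W\times W}(\OO_\Delta,\Delta_*\w_\pi).
\]
If $\w_X$ is trivial, this is the Hochschild homology of $W$, up to a shift.
Restriction along $\pi^*$ defines a linear map:
\[
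r_W : \mathsf{N}(W) \longrightarrow \Nat(\pi^*,\pi^*(-)\ot\w_\pi)
\simeq \HH(X),
\]
where the isomorphism is given by $s$. On kernels, $r_W$ is $(\pi\times\pi)_*$.

Let us say that an admissible subcategory $\T \subset \DB(W)$ is
\emph{$s$-crepant} if it contains $\OO_W$ and if the map
\[
s : \Ext^*(F,G) \longrightarrow \Ext^*(F,G\ot\w_\pi)
\]
is bijective for all $F,G \in \T$. Since $X$ is affine, such a $\T$ contains
$\pi^*\DP(X)$. The theorem rests on the two following propositions.

\begin{prop}\label{key}
Let $X$ be affine and let $\T \subset \DB(W)$ be $s$-crepant. For every
resolution $W_0 \to X$, the image of $r_{W_0}$ is equal to the image of the
restriction homomorphism $\HH(\T) \to \HH(X)$. In particular, it is a subring
of $\HH(X)$.
\end{prop}

\begin{prop}\label{local}
If $X$ has a strongly crepant categorical resolution, then every closed point
of $X$ has arbitrarily small affine \'etale neighborhoods which admit a
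resolution with an $s$-crepant subcategory.
\end{prop}

We first explain how they imply the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X'$ be affine and \'etale over $X$, with smooth locus $U$, and let
$\pi_0 : W_0 \to X'$ be a resolution which is an isomorphism over $U$. Put
$L = L(X',W_0)$. The vanishing of a product in $\HT(U)/L$ can be checked
\'etale locally. By Propositions \ref{local} and \ref{key}, we may thus assume
that the image of $r_{W_0}$ is a subring of $\HH(X')$.

Restriction $\HH(X') \to \HH(U)$ is a ring homomorphism. Its composition with
$r_{W_0}$ is the restriction map $\mathsf{N}(W_0) \to \HH(U)$, because $\pi_0$
is an isomorphism over $U$. The image of the latter map is therefore a subring.

The Hochschild--Kostant--Rosenberg isomorphisms
\[
\bigoplus_{p,q}H^q(W_0,\Lambda^pT_{W_0}\ot\w_{\pi_0}) \simeq \mathsf{N}(W_0),
\qquad I : \HT(U) \simeq \HH(U)
\]
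commute with restriction, so this subring is $I(L)$. Let $J$ be the
automorphism of $\HT(U)$ given by contraction with the square root of the Todd
class. By a theorem of Kontsevich \cite{kontsevich}, proved by Calaque and Van
den Bergh for arbitrary smooth varieties \cite{CV}, the map $I\circ J$ is a
ring isomorphism. The Todd class of $U$ is the restriction of that of $W_0$, so
$J$ and $J^{-1}$ preserve $L$. Hence $L = (I\circ J)^{-1}(I(L))$ is a subring.
\end{proof}

\subsection{Hochschild classes of an admissible subcategory}

The following lemma is a form of the additivity of Hochschild homology (see
\cite{kuzHH} for the projective case).

\begin{lem}\label{onto}
Let $X$ be affine, let $\pi : W \to X$ be a resolution and let
$i : \T \hookrightarrow \DB(W)$ be admissible. Then the restriction map
$\mathsf{N}(W) \to \Nat(i,i(-)\ot\w_\pi)$ is surjective.
\end{lem}

\begin{proof}
Let $i^*$ and $i^!$ be the left and right adjoints of $i$, and write $\w$ for
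the functor $-\ot\w_\pi$. The cone of the unit $\mathrm{id} \to ii^*$ takes its
values in ${}^\perp\T$. By \eqref{duality}, we have
$\w({}^\perp\T) \subset \T^\perp$. So the unit induces an isomorphism
$i^!\w \simeq i^!\w\, ii^*$.

Let $\beta : i \to \w\, i[n]$ be given, and let
$\beta' : \mathrm{id}_\T \to i^!\w\, i[n]$ be its adjoint. Consider the
composition:
\[
\mathrm{id} \longrightarrow ii^* \xrightarrow{\ i\beta'i^*\ } ii^!\w\, ii^*[n]
\simeq ii^!\w[n] \longrightarrow \w[n],
\]
where the last arrow is the counit. It is an element of $\mathsf{N}(W)$. As
$i^*i \simeq \mathrm{id}_\T$, its restriction to $\T$ is $i\beta'$ followed by
the counit, which is $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
As $\T$ is $s$-crepant, $s$ is a quasi-isomorphism of $\T$-bimodules. It
induces a bijection $\HH(\T) \simeq \Nat(i,i(-)\ot\w_\pi)$, which is compatible
with restriction to the full subcategory $\pi^*\DP(X)$. So $r_W$ factors as:
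\[
\mathsf{N}(W) \longrightarrow \Nat(i,i(-)\ot\w_\pi) \simeq \HH(\T)
\longrightarrow \HH(X).
\]
The first arrow is onto by Lemma \ref{onto}, and the last one is a ring
homomorphism. This proves the proposition for $W_0 = W$.

It remains to see that the image of $r_W$ does not depend on $W$. Any two
resolutions are dominated by a third one, so we may assume that there is a
morphism $\rho : W \to W_0$ over $X$. The subcategory $\rho^*\DB(W_0)$ is
admissible, and the trace isomorphism $\rho_*\w_\pi \simeq \w_{\pi_0}$ matches
the canonical sections. Hence $r_W$ also factors as:
\[
\mathsf{N}(W) \longrightarrow \Nat(\rho^*,\rho^*(-)\ot\w_\pi)
\simeq \mathsf{N}(W_0) \xrightarrow{\ r_{W_0}\ } \HH(X),
\]
and the first arrow is onto, again by Lemma \ref{onto}.
\end{proof}

\subsection{Reduction to the canonical section}

The isomorphisms of Definition \ref{def} are not assumed to be induced by $s$,
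nor to lift to the dg level. We now show that this can be arranged locally.

\begin{proof}[Proof of Proposition \ref{local}]
Let $\T \subset \DB(W)$ be strongly crepant. Pulling $\T$ back to a higher
resolution does not change the complexes $\Hh_X$, so we may assume that $W$ is
quasi-projective. The category $\DB(W)$ has a split generator \cite{BV}.
Projecting it to $\T$ and adding $\OO_W$, we get a split generator $G$ of $\T$
which has $\OO_W$ as a summand. By base change for linear semi-orthogonal
decompositions (\cite{kuzBC}, section 5.1), the pull-back of $G$
split-generates an admissible subcategory of $\DB(W\times_XX')$ for every
affine $X'$ \'etale over $X$. The condition of being $s$-crepant can be checked
on a generator, and it persists under further \'etale base change. So it
suffices to find one neighborhood of a given point $x$.

Let $\sigma$ be a section of an ample line bundle $\mathcal{L}$ such that
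$X_\sigma = \Spec R$ is an affine neighborhood of $x$. Consider the graded
algebra and the bimodule:
\[
A = \Ext^*_{W_\sigma}(G,G), \qquad A' = \Ext^*_{W_\sigma}(G,G\ot\w_\pi).
\]
They are finite $R$-modules. Strong crepancy and \eqref{duality} give a graded
isomorphism $\varphi : A' \to A$. Every element of $A^n$ is the composition of
a global morphism $G \to G\ot\pi^*\mathcal{L}^k[n]$ with the inverse of
$\sigma^k$. Both are morphisms of $\T$ before inversion, so $\varphi$ is a
morphism of $A$-bimodules by naturality. Thus
$\theta = \varphi(s\cdot\mathrm{id}_G)$ is a central element of degree $0$ of
$A$, and $\varphi\circ s$ is multiplication by $\theta$.

Let $B = R[\theta] \subset A^0$, a finite commutative $R$-algebra. Its action
on the summand $\OO_W$ defines a homomorphism $\epsilon : B \to R$. The element
$\epsilon(\theta)$ is a unit, because $s : \pi_*\OO_W \to \pi_*\w_\pi$ is an
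isomorphism. So $\theta$ is not in the maximal ideal
$\mathfrak{m} = \epsilon^{-1}(\mathfrak{m}_x)$. After passing to an affine
\'etale neighborhood of $x$, we have $B = B_1\times B_2$, where $\mathfrak{m}$
is the only maximal ideal of $B_1$ above $x$. As $B_1$ is finite over $R$, we
can shrink the neighborhood so that $\theta$ is invertible in $B_1$.

The idempotents of $B_1$ and $B_2$ are central in $A$. They give a
decomposition $G = G_1\oplus G_2$, with no $\Ext$ between $G_1$ and $G_2$ in
either direction, and $\OO_W$ is a summand of $G_1$. The category
split-generated by $G_1$ is an orthogonal direct factor of an admissible
subcategory, hence is admissible. It is $s$-crepant, since $\theta$ acts
invertibly on $\Ext^*(G_1,G_1)$.
\end{proof}

\subsection{First applications}

Theorem \ref{main} and Proposition \ref{cone} imply Corollary \ref{introcone}.
Together with Lemmas \ref{quadric}, \ref{ci} and \ref{grass}, they give the:

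\begin{cor}\label{none}
Assume that $X$ has a transversal singularity which is the cone over one of the
following varieties:
\begin{itemize}
\item a smooth non-linear complete intersection of dimension at least $3$ with
$a \geq 2$, for instance a quadric of dimension at least $3$,
\item a Grassmannian $\Gr(2,2m)$, with $m \geq 2$.
\end{itemize}
Then $X$ has no strongly crepant categorical resolution.
\end{cor}

\begin{proof}[Proof of Theorem \ref{introci}]
The derived category of a crepant resolution is strongly crepant. If $a = 1$,
the blow-up of the vertex is crepant, and the cone over a quadric surface has a
small resolution. In all other cases we have $a \geq 2$ and, by adjunction,
$\dim Z \geq 3$, so that Corollary \ref{none} applies. It also applies to an
ordinary double point of dimension at least $4$, which is \'etale locally the
vertex of the cone over a smooth quadric.
\end{proof}

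\section{Determinantal varieties and their wonderful resolutions}

The variety of square $n\times n$ matrices of rank at most $r$ has a small
resolution, which parametrizes a matrix together with an $r$-dimensional space
containing its image. The same holds for its projectivization. So only the
symmetric and skew-symmetric cases of Theorem \ref{introdet} need a proof.

\subsection{Local structure}

Fix one of these two cases. Let $X_{n,r} = \Spec R$ be the variety of
$n\times n$ matrices of rank at most $r < n$, with $r$ even in the
skew-symmetric case. We give degree $1$ to the entries of the matrix, and we
write $\PP X_{n,r} = \operatorname{Proj}R$. These varieties have rational
singularities. For $r > 0$, the variety $X_{n,r}$ is always Gorenstein in the
skew-symmetric case, and it is Gorenstein in the symmetric case exactly when
$n-r$ is odd (\cite{weyman}, chapter 6). Unless it is the whole space of
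matrices, its singular locus consists of the matrices of rank less than $r$.

Let $G_r$ be $\mathrm{O}(r)$ or $\mathrm{Sp}(r)$, acting on
$V = (\C^r)^{\oplus n}$. The Gram matrix identifies $R$ with $\C[V]^{G_r}$. A
finite-dimensional representation $K$ of $G_r$ defines a \emph{module of
covariants} $M_K = (K\ot\C[V])^{G_r}$. It is a finite torsion-free $R$-module,
and it is $\GL_n$-equivariant. The following description is standard.

\begin{lem}\label{slice}
Let $x \in X_{n,r}$ be a matrix of rank $i$.
\begin{enumerate}
\item Some neighborhood of $x$ is the product of a smooth variety with
$X_{n-i,r-i}$, and $x$ lies over the vertex. If $i > 0$, the same is true in
$\PP X_{n,r}$.
\item There is a smooth morphism $\GL_n\times X_{n-i,r-i} \to X_{n,r}$ sending
a point $(g,0)$ to $x$, such that the pull-back of $M_K$ is the pull-back from
$X_{n-i,r-i}$ of the module of covariants of $K|_{G_{r-i}}$.
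\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x = x_0\oplus 0$, with $x_0$ invertible of size $i$. On the
open set where the upper left block $A$ is invertible, the map
\[
\begin{pmatrix} A & B \\ \pm B^t & D \end{pmatrix} \longmapsto
(A,\,B,\,D\mp B^tA^{-1}B)
\]
gives the required product decomposition. In the projective case, we set a
non-zero entry of $A$ equal to $1$.

Let $\Sigma \simeq X_{n-i,r-i}$ be the set of matrices $x_0\oplus x'$ in
$X_{n,r}$. The block triangular elements of $\GL_n$ whose lower right block is
the identity act transitively on the pairs $(A,B)$ and fix the third
coordinate. It follows that the action map $\GL_n\times\Sigma \to X_{n,r}$ is
smooth. By equivariance, the pull-back of $M_K$ comes from $M_K|_\Sigma$. By
Witt's theorem, the preimage of $\Sigma$ in $V$ is
$G_r\times^{G_{r-i}}(\C^{r-i})^{\oplus(n-i)}$, which identifies $M_K|_\Sigma$.
\end{proof}

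\begin{proof}[Proof of the negative part of Theorem \ref{introdet}]
Take skew-symmetric matrices with $n$ even. As $X$ is singular, we have
$2 \leq r \leq n-2$, and $r \geq 4$ in the projective case. By Lemma
\ref{slice} with $i = r-2$, the variety $X_{n-r+2,2}$ is a transversal
singularity of $X$. It is the cone over $\Gr(2,n-r+2)$, and $n-r+2$ is even and
at least $4$. We conclude by Corollary \ref{none}.
\end{proof}

From now on, $c = n-r$ is a fixed odd integer. In the skew-symmetric case we
assume $c \geq 3$, since $X_{r+1,r}$ is smooth. We need two known results.

\begin{theo}[\cite{SV}, sections 1.4, 6 and 7]\label{nccr}
There is a representation $K$ of $G_r$, containing the trivial one, such that
$\End_R(M_K)$ is a maximal Cohen--Macaulay $R$-module and has finite global
dimension.
\end{theo}

\begin{theo}[\cite{howe}; see also \cite{KV}]\label{harmonic}
If $K$ is irreducible, then the $R$-module $M_K$ is generated by homogeneous
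elements which all have the same degree.
\end{theo}

Indeed, by the theory of dual pairs, $\C[V]$ is generated over $R$ by the
harmonic polynomials, and each non-zero $G_r$-isotypic component of the
harmonic polynomials is irreducible under $G_r\times\GL_n$. The center of
$\GL_n$ acts on it by a character, so it is homogeneous. Shifting the summands
separately, we may and do grade every module of covariants so that it is
generated in degree $0$.

\subsection{The induction on blow-ups}

The next lemma is modeled on the inductive step of \cite{SVkirwan}. The
difference is that we take the strict transform of a module on an ordinary
blow-up, instead of pulling back a vector bundle to a stack.

\begin{lem}\label{blowup}
Let $r > 0$ and let $M$ be a module of covariants on $X_{n,r}$ such that
$\Lambda = \End_R(M)$ is maximal Cohen--Macaulay. Let $b : X_1 \to X_{n,r}$ be
the blow-up of the vertex and $p : X_1 \to \PP X_{n,r}$ the projection. Let
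$M_1$ be the strict transform of $M$, that is, its ordinary pull-back modulo
torsion. Then $M_1 = p^*\widetilde M$, and the natural map
$\Lambda \to \mathbf{R}b_*\Ee(M_1)$ is an isomorphism.
\end{lem}

\begin{proof}
The variety $X_1$ is the total space of $\OO(-1)$ over $\PP X_{n,r}$. Since $M$
is generated in degree $0$, the natural map from its pull-back to
$p^*\widetilde M$ is onto. It is an isomorphism away from the exceptional
divisor and its target is torsion-free, so $M_1 = p^*\widetilde M$. Therefore:
\[
H^i(X_1,\Ee(M_1)) = \bigoplus_{k\geq0}H^i(\PP X_{n,r},\widetilde\Lambda(k)).
\]
Note that $\Lambda_k = 0$ for $k < 0$, again because $M$ is generated in degree
$0$. Let $d = \dim R \geq 2$. As $\Lambda$ has depth $d$, the above sum is
$\Lambda$ for $i = 0$ and vanishes for $0 < i < d-1$.

We have $\w_R = R(-a)$, with $a > 0$ since the singularities are rational. By
local duality, $H^{d-1}(\widetilde\Lambda(k))$ is dual to
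$\Hom_R(\Lambda,R)_{-k-a}$. The trace pairing identifies $\Hom_R(\Lambda,R)$
with $\Lambda$ as graded modules, because both are reflexive and $M$ is locally
free in codimension $1$. So this group is zero for $k \geq 0$.
\end{proof}

\begin{defi}
A \textbf{determinantal pair} is a variety $Y$ with a coherent sheaf $\M$ such
that $\Ee(\M)$ is maximal Cohen--Macaulay and every closed point $y \in Y$ has
a \emph{chart}. A chart consists of two smooth morphisms
\[
Y \longleftarrow Y' \longrightarrow X_{c+r',r'}
\]
and a point of $Y'$ mapping to $y$ and to the vertex, such that the pull-back
of $\M$ is isomorphic to the pull-back of a module of covariants.
\end{defi}

The endomorphism ring of the module appearing in a chart is Cohen--Macaulay at
the vertex, hence everywhere, as it is graded. The integer $r' = r(y)$ depends
only on $y$: it is determined by the number of terms of the sequence
$\mathrm{Sing}(Y) \supset \mathrm{Sing}(\mathrm{Sing}(Y)) \supset \cdots$ of
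reduced singular loci which contain $y$.

\begin{prop}\label{induction}
Let $(Y,\M)$ be a determinantal pair. There is a resolution $\pi : W \to Y$,
which is an isomorphism over the smooth locus, such that the strict transform
$\V$ of $\M$ is locally free and $\Ee(\M) \simeq \mathbf{R}\pi_*\Ee(\V)$.
\end{prop}

\begin{proof}
We argue by induction on the maximum $r$ of the $r(y)$. If $r = 0$, then $Y$ is
smooth and $\M$ is locally free. Otherwise, let $Y_0$ be the set of points with
$r(y) = r$. It is the last non-empty iterated singular locus. In a chart at one
of its points, it is the preimage of the vertex, so it is smooth. Let
$b : Y_1 \to Y$ be the blow-up along $Y_0$ and let $\M_1$ be the strict
transform of $\M$.

Blow-ups, strict transforms, sheaves of endomorphisms and direct images commute
with smooth base change. By Lemma \ref{blowup}, the natural map
$\Ee(\M) \to \mathbf{R}b_*\Ee(\M_1)$ is thus an isomorphism. Moreover, with the
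notation of that lemma, the pairs $(X_1,M_1)$ and $(X_{n,r}\setminus\{0\},M)$
are both pulled back from $(\PP X_{n,r},\widetilde M)$ by smooth surjections.
Hence $\Ee(M_1)$ is maximal Cohen--Macaulay and, by Lemma \ref{slice} with
$i > 0$, every point of $X_1$ has a chart with $r' < r$. So $(Y_1,\M_1)$ is a
determinantal pair to which the induction hypothesis applies.
\end{proof}

For $Y = X_{n,r}$ or $\PP X_{n,r}$, the successive centers are the strict
transforms of the rank loci. So $W$ is the wonderful resolution considered in
\cite{abuaf}, or its affine version.

\subsection{The strongly crepant resolution}

The last step follows \cite{kuz}, section 5.

\begin{proof}[Proof of the positive part of Theorem \ref{introdet}]
Let $K$ be as in Theorem \ref{nccr}, and let $\M$ be the sheaf defined by $M_K$
on $X = X_{n,r}$ or $\PP X_{n,r}$. By Lemma \ref{slice}, $(X,\M)$ is a
determinantal pair. The sheaf of algebras $\Lambda = \Ee(\M)$ has locally
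finite global dimension. In the projective case, both facts follow from the
affine case, as $X_{n,r}\setminus\{0\}$ is a $\mathbb{G}_m$-torsor over
$\PP X_{n,r}$. Let $\pi : W \to X$ and $\V$ be given by Proposition
\ref{induction}.

Every object of $\DB(\mathrm{coh}\,\Lambda)$ is locally perfect, so there is a
functor:
\[
\Phi : \DB(\mathrm{coh}\,\Lambda) \longrightarrow \DB(W), \qquad
P \longmapsto \pi^{-1}P\ot^{\mathbf{L}}_{\pi^{-1}\Lambda}\V.
\]
Its right adjoint is $F \mapsto \Hh_X(\V,F)$, and its left adjoint is
$F \mapsto \mathbf{R}\Hh_{\Lambda^{\mathrm{op}}}(\Hh_X(F,\V),\Lambda)$. The unit
$P \to \Hh_X(\V,\Phi(P))$ is an isomorphism for $P = \Lambda$ by Proposition
\ref{induction}, hence for all $P$, the question being local. So $\Phi$ is
fully faithful and its image $\T$ is admissible. It is stable under tensor
product with $\pi^*\DP(X)$. It contains $\OO_W$, which is a summand of $\V$
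because $K$ contains the trivial representation.

By \eqref{duality}, it remains to prove that the natural map
\[
s : \Hh_X(F,G) \longrightarrow \Hh_X(F,G\ot\w_\pi)
\]
is an isomorphism for $F,G \in \T$. This is local on $X$, so we may take
$F = G = \V$. The map is then $\Lambda \to \mathbf{R}\Hh(\Lambda,\OO_X)$. Both
sides are reflexive sheaves, since $\Lambda$ is maximal Cohen--Macaulay and $X$
is Gorenstein. The map is an isomorphism on the smooth locus, hence everywhere.
\end{proof}

\section{Conclusion: invariants and further existence problems}

\subsection{What strongly crepant resolutions have in common}

Let $X$ be affine, and let $\T$ be a strongly crepant resolution whose relative
Serre functor $i^!\w\, i$ is isomorphic to the identity as a dg functor. By
Lemma \ref{onto}, this isomorphism comes from an element of
$\mathsf{N}^0(W) = H^0(W,\w_\pi) = \OO(X)\,s$. So $gs$ induces an isomorphism
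for some function $g$. As $g$ commutes with $s$, the category $\T$ is itself
$s$-crepant. Proposition \ref{key} then shows that the subring
$\mathrm{Im}(\HH(\T) \to \HH(X))$ is the same for all such $\T$, and that it
can be computed on any resolution of $X$. Our argument gives no information on
the kernel of this homomorphism.

\begin{quest}
Do all strongly crepant categorical resolutions of a projective variety have
the same Hochschild homology?
\end{quest}

\subsection{Limits of the obstruction}

The obstruction applies to other orbit closures in prehomogeneous spaces. For
example, the secant variety of the Cayley plane is shown in \cite{abuaf} to have
a weakly crepant resolution. Along its singular locus, its transversal
singularity is the cone over a smooth quadric of dimension $8$. By Corollary
\ref{none}, it has no strongly crepant one.

We do not claim that multiplicativity is sufficient in general, although it is
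so for the varieties of Theorems \ref{introci} and \ref{introdet}. Let us also
stress that Proposition \ref{key} uses the embedding of $\T$ in the derived
category of a resolution of $X$, as required in Definition \ref{def}. Smooth dg
categories with no such embedding are not covered by our proof.

\begin{quest}
Let $X$ be an orbit closure in a prehomogeneous vector space, with Gorenstein
rational singularities. If $X$ is multiplicative, does it have a strongly
crepant categorical resolution?
\end{quest}

\end{document}
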